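\documentclass[english]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand\R{\mathbb R}
\newcommand\dx{\,dx}
\newcommand\dt{\,dt}
\newcommand\ds{\,ds}
\newcommand\eps{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator\BV{BV}
\DeclareMathOperator{\loc}{loc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\title[Time regularity for the total variation flow]{Time regularity and a local comparison principle for the total variation flow}
\author{Claude}
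\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that bounded local weak solutions of the total variation flow in dimensions up to seven are Lipschitz continuous in time up to a squared logarithm, uniformly in space. The solutions may jump in space, and nothing is assumed about their boundary values. The main tool is a comparison principle in which the lateral boundary condition is replaced by an integral term. It also implies that the oscillation of a solution at any given point is nonincreasing in time, so that discontinuities can neither appear nor move. In every dimension, the time derivative of a local weak solution is locally square integrable.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the interior regularity of solutions to the total variation flow
\begin{equation}\label{TVF}
  \partial_t u-\div\left(\frac{Du}{|Du|}\right)=0\quad\text{in}\quad\Omega_T=\Omega\times(0,T),
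\end{equation}
where $\Omega\subset\R^n$ is open and $T>0$. At a fixed time a solution is only a function of bounded variation, and its jumps may persist. The equation therefore has no smoothing effect in space of the usual kind, and two basic questions remain. How regular are solutions in time, and where can they be discontinuous?

The first question is tied to the very definition of a solution. The classical notion \cite{ABCM,ACM} uses the Anzellotti pairing \cite{Anz} and presupposes that $\partial_tu$ is a function. Variational solutions \cite{BDS,KS} do not need this assumption. Elenius \cite{Ele} introduced weak solutions which do not need it either, proved the equivalence of the two notions for \eqref{TVF}, and pointed out that it is unclear whether a time derivative exists when the boundary data are irregular in time. For the semigroups given by homogeneous boundary conditions, the scaling argument of B\'enilan and Crandall \cite{BC} shows that bounded solutions are Lipschitz continuous for positive times. That argument compares a solution with a rescaled copy of itself, and so it needs information on the lateral boundary. The same is true of the recent estimates of Hao, Li and Zhao \cite{HLZ} for the singular $p$-Laplace equation. An interior bound for $\partial_tu$ was obtained for the $p$-Laplace equation with $p>2$ by Lee, Lian, Yun and Zhang \cite{LLYZ}, by a Bernstein argument for solutions with bounded gradient. We are not aware of any earlier estimate for local solutions of \eqref{TVF} that gives continuity in time uniformly in space.

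As to the second question, DiBenedetto, Gianazza and Klaus \cite{DGK} characterized continuity at a point by the decay of the total variation of the solution around that point. Elenius \cite{Ele} proved that solutions in $L^r_{\loc}$, $r>n$, are locally bounded, and deduced the existence of semicontinuous representatives. For the semigroup, Caselles, Chambolle and Novaga \cite{CCN07} showed that the jump set decreases in time up to $\mathcal H^{n-1}$-null sets. For the associated elliptic problem, jumps are studied further in \cite{CL}, and continuity in \cite{CCN11,Mer,Por}.

In this article we address both questions for arbitrary local weak solutions. In every dimension, Lemma \ref{lem:L2} shows that $\partial_tu\in L^2_{\loc}(\Omega_T)$. Hence the Anzellotti pairing is always available in the interior. Our main result is Theorem \ref{thm:time}. It states that, for $2\le n\le7$, a bounded solution satisfies
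\begin{equation}\label{main}
  \|u(t+h)-u(t)\|_{L^\infty(K)}\le c\,h\log^2\frac1h
\end{equation}
for compact sets $K\subset\Omega$ and small $h>0$, locally uniformly in $t$. The supremum in space is the essential point. If a jump surface were displaced by any amount, however small, then $u$ would change by the full height of the jump on a thin set. Estimate \eqref{main} rules this out. In Theorem \ref{thm:osc} we prove, in the same dimensions, that the oscillation of $u(t)$ at every single point is a nonincreasing function of $t$. In particular, continuity at a point at one time implies continuity at that point, in space and time, at all later times, whatever the boundary data do.

Both theorems follow from a local comparison principle, Theorem \ref{thm:comparison}. If two bounded solutions satisfy $u_1\le u_2$ initially in a ball, then in a smaller ball
\begin{equation}\label{main2}
  u_1-u_2\le c\left(\iint(u_1-u_2)_+\dx\dt\right)^{\alpha},\qquad\alpha=\frac1{10n+2}.
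\end{equation}
No condition is imposed on the lateral boundary. Local estimates for $u_1-u_2$ in $L^q$, $q<\infty$, go back to Bellettini, Caselles and Novaga \cite{BCN}. They only use that the flux is bounded, and they do not extend to $q=\infty$. Indeed, \eqref{main2} is false for the anisotropic total variation flow, see Remark \ref{rem:l1}.

The proof has two ingredients. The first is an exponential bound for the distribution of $\partial_tu$, given in Proposition \ref{prop:tail}. It implies that the level sets of $u(t)$ have almost minimal boundaries. The second is geometric. In Proposition \ref{prop:gap} we show that in a thin gap between level sets of two solutions the two fluxes nearly agree. This gains a power of the volume of the gap, which takes the place of the Sobolev inequality in a De Giorgi iteration for $u_1-u_2$. To obtain \eqref{main} we then apply the comparison principle to the rescaled solution of B\'enilan and Crandall.

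Two limitations should be stated. The restriction $n\le7$ comes from the regularity theory of minimal surfaces and enters only through Proposition \ref{prop:gap}. We do not know whether it is necessary. Nor do we know whether the logarithm in \eqref{main} can be removed. Remark \ref{rem:log} shows that Lipschitz continuity in time does fail for another integrand of linear growth.

\section{Preliminaries}\label{sec:prelim}

We write $B_r(x)$ for open balls in $\R^n$, $B_r=B_r(0)$, and $B_r'$ for the corresponding ball in $\R^{n-1}$. A \emph{cutoff} in an open set $U$ is a nonnegative Lipschitz function with compact support in $U$. For functions of bounded variation we refer to \cite{AFP}.

\subsection{Calibrations}
For a cutoff $\eta$ in $U$ and $w\in\BV_{\loc}(U)$, let
\[
  \Phi_\eta(w)=\int_U\eta\,d\|Dw\|,
\]
and write $\Phi_\eta(F)=\Phi_\eta(\chi_F)$ for sets. We will use the standard inequality
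\begin{equation}\label{submodular}
  \Phi_\eta(\max(v,w))+\Phi_\eta(\min(v,w))\le\Phi_\eta(v)+\Phi_\eta(w).
\end{equation}
Let $z\in L^\infty(U;\R^n)$ satisfy $|z|\le1$ and $\div z\in L^2_{\loc}(U)$. For $w\in\BV_{\loc}(U)\cap L^2_{\loc}(U)$, mollification of $w$ gives
\begin{equation}\label{calib}
  -\int_Uw\div(\eta z)\dx\le\Phi_\eta(w).
\end{equation}

\begin{definition}
Such a field $z$ \emph{calibrates} $w$ in $U$ if equality holds in \eqref{calib} for every cutoff $\eta$ in $U$. It calibrates a set $F$ if it calibrates $\chi_F$.
\end{definition}

In terms of the Anzellotti pairing this means $(z,Dw)=\|Dw\|$. If $z$ calibrates $F$, then $-z$ calibrates the complement of $F$. The following facts are well known, and we include the short proofs.

\begin{lemma}\label{lem:calib}
\begin{enumerate}[(i)]
\item If $z$ calibrates a bounded function $w$, then it calibrates $\{w>s\}$ for a.e.\ $s\in\R$.
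\item If $z$ calibrates $F$ in $U$ and $F\triangle G\Subset B_r(x)\Subset U$, then
\[
  P(F;B_r(x))\le P(G;B_r(x))+c(n)\|\div z\|_{L^{2n}(U)}\,r^{n-\frac12}.
\]
\item If $z_1$ calibrates $F_1$ and $z_2$ calibrates $F_2$, then for every cutoff $\eta$
\[
  \int_{F_1\setminus F_2}\div\big(\eta(z_1-z_2)\big)\dx\le0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply \eqref{calib} to the sets $\{w>s\}$ and integrate in $s$. By the coarea formula the result is an equality. Thus, for a fixed $\eta$, equality holds for a.e.\ $s$. The difference of the two sides of \eqref{calib} is linear and nonnegative in $\eta$, so it suffices to consider a sequence of cutoffs exhausting $U$.

For (ii), take a cutoff which equals one near $\overline{B_r(x)}$, and subtract the equality for $F$ from \eqref{calib} for $G$. This gives $P(F;B_r(x))\le P(G;B_r(x))+\int_{F\triangle G}|\div z|\dx$, and we apply H\"older's inequality.

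For (iii), let $E=F_1\setminus F_2$. By \eqref{calib} and \eqref{submodular},
\[
  -\int_E\div(\eta z_1)\dx\ge\Phi_\eta(F_1)-\Phi_\eta(F_1\cap F_2)
  \ge\Phi_\eta(F_1\cup F_2)-\Phi_\eta(F_2)\ge-\int_E\div(\eta z_2)\dx.\qedhere
\]
\end{proof}

\subsection{Almost minimal boundaries}
We need the compactness, density and $\eps$-regularity theorems for almost minimal boundaries, due to Massari \cite{Mas} and Tamanini \cite{Tam82,Tam84}. We combine them with the theorem of Simons \cite{Sim}, by which every nontrivial perimeter minimizing set in $\R^n$, $n\le7$, is a half-space; see \cite[Chapter 17]{Giu}.

\begin{theorem}\label{thm:GMT}
Let $2\le n\le7$, $\eps_i\to0$ and $R_i\to\infty$. Suppose that the sets $F_i$ have locally finite perimeter in $B_{R_i}$ and satisfy
\[
  P(F_i;B_r(x))\le P(G;B_r(x))+\eps_ir^{n-\frac12}
\]
whenever $F_i\triangle G\Subset B_r(x)\Subset B_{R_i}$. Then a subsequence converges in $L^1_{\loc}(\R^n)$ to a set $F$ which is empty, or $\R^n$, or a half-space. Along this subsequence the following hold.
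\begin{enumerate}[(i)]
\item If $x_i$ is a point of density one of $F_i$ and $x_i\to x$, then $x\in\overline F$. The same holds for the complements.
\item If $F=\{x_n<b\}$ with $|b|\le1$, then for large $i$ the set $F_i$ agrees a.e.\ in $B_4'\times(-4,4)$ with $\{x_n<Y_i(x')\}$, where $Y_i\to b$ in $C^1(B_4')$ and $[\nabla Y_i]_{C^{0,1/4}(B_4')}\le c(n)$.
\end{enumerate}
\end{theorem}

\subsection{Definition of local weak solutions}
We use the definition in \cite[Section 2]{Ele}, with the initial and boundary conditions omitted.

\begin{definition}
A function $u\in L^1_{w^*}(0,T;\BV_{\loc}(\Omega))\cap L^\infty(0,T;L^2_{\loc}(\Omega))$ is a \emph{local weak solution} of \eqref{TVF} if there is $z\in L^\infty(\Omega_T;\R^n)$ with $|z|\le1$ such that $\partial_tu=\div z$ in the sense of distributions and
\begin{equation}\label{pairing}
  \iint_{\Omega_T}\varphi\,d\|Du\|\dt=\frac12\iint_{\Omega_T}u^2\partial_t\varphi\dx\dt-\iint_{\Omega_T}u\,z\cdot\nabla\varphi\dx\dt
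\end{equation}
for all $\varphi\in C_0^\infty(\Omega_T)$.
\end{definition}

By approximation, Lipschitz test functions with compact support are admissible. By \cite{Ele}, the definition covers the variational solutions of the Cauchy--Dirichlet problem with arbitrary boundary data in $L^1_{w^*}(0,T;\BV(\Omega))$. If $u$ is a local weak solution, then so are $-u$ and
\begin{equation}\label{scaling}
  (x,t)\mapsto\frac\rho\tau\,u(x_0+\rho x,t_0+\tau t),\qquad\rho,\tau>0.
\end{equation}
It therefore suffices to state our estimates in the cylinder $Q=B_4\times(0,1)$.

\section{Integrability of the time derivative}\label{sec:integrability}

The results of this section hold in every dimension. The first one localizes the $L^2$ smoothing effect of Brezis \cite{Bre}. For the singular $p$-Laplace equation a local estimate of this kind is given in \cite{BIV}.

\begin{lemma}\label{lem:L2}
Let $u$ be a local weak solution in $Q$ with $\|u(t)\|_{L^2(B_4)}\le M$ for a.e.\ $t$. Then there is $c=c(n,M)$ such that
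\[
  \int_0^1\|Du(t)\|(B_{7/2})\dt\le c\quad\text{and}\quad\int_a^1\!\!\int_{B_3}|\partial_tu|^2\dx\dt\le\frac ca
\]
for every $a\in(0,1)$.
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{pairing} with $\varphi(x,t)=\chi(x)\zeta(t)$. Here $\chi$ is a cutoff in $B_4$ with $\chi=1$ on $B_{7/2}$, and $\zeta$ increases to $1$ through cutoffs with $\int_0^1|\zeta'|\dt\le2$.

Let $\psi\le1$ be a cutoff in $B_{7/2}$ with $\psi=1$ on $B_3$. Write $\Phi=\Phi_{\psi^2}$ and $|v|_\psi=\|\psi v\|_{L^2}$. Let $w$ be a smooth function of $x$. We test the equation with $w\psi^2\zeta$, where $\zeta$ is a cutoff in $(0,1)$, and subtract the result from \eqref{pairing} with $\varphi=\psi^2\zeta$. Since $|z|\le1$, we obtain
\[
  \frac{d}{dt}\frac12|u-w|_\psi^2\le\Phi(w)-\Phi(u)+c\,|u-w|_\psi
\]
in the sense of distributions. By mollification this extends to all $w\in\BV(B_{7/2})\cap L^2(B_{7/2})$. We integrate between two Lebesgue points $s$ and $s+h$ of $t\mapsto u(t)\in L^2(B_4)$ and choose $w=u(s)$. For every $h\in(0,1)$ and a.e.\ $s\in(0,1-h)$ this gives
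\begin{equation}\label{evi}
  \frac12|u(s+h)-u(s)|_\psi^2\le\int_0^h\Big(\Phi(u(s))-\Phi(u(s+r))+c\,|u(s+r)-u(s)|_\psi\Big)\,dr.
\end{equation}
Now let $\zeta(s)=\min(1,s_+/a)$ and
\[
  D(h)^2=\int_0^{1-h}\zeta(s)\,|u(s+h)-u(s)|_\psi^2\ds.
\]
As $\Phi\ge0$, the first estimate shows that for $0<r<h$
\[
  \int_0^{1-h}\zeta(s)\big(\Phi(u(s))-\Phi(u(s+r))\big)\ds\le\int_0^{1-h}\big(\zeta(s)-\zeta(s-r)\big)\Phi(u(s))\ds\le\frac{cr}a.
\]
Hence \eqref{evi} yields $D(h)^2\le ch^2/a+ch\sup_{r\le h}D(r)$. Since $D$ is bounded, it follows that $D(h)\le ch/\sqrt a$, which is the second estimate.
\end{proof}

Thus every local weak solution has $\partial_tu\in L^2_{\loc}(\Omega_T)$. From now on we use the representative which is continuous in time with values in $L^2_{\loc}(\Omega)$. Integrating by parts in \eqref{pairing}, we find that
\begin{equation}\label{slice}
  \div z(t)=\partial_tu(t)\quad\text{and}\quad z(t)\text{ calibrates }u(t),\qquad\text{for a.e. }t.
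\end{equation}

For bounded solutions we need much more than square integrability. The next proof is modelled on the rising sun argument for the John--Nirenberg inequality. It compares the energy of the solution with that of a supremum over time. Such comparisons have been used for maximal functions of gradient flows in \cite{BES}.

\begin{proposition}\label{prop:tail}
Let $u$ be a local weak solution in $Q$ with $|u|\le M$. Then there is $c=c(n,M)$ such that
\begin{equation}\label{tail}
  \int_a^1\!\!\int_{B_2}\Big(|\partial_tu|-\frac{cj^2}{a}\Big)_+^2\dx\dt\le\frac ca\,4^{-j}
\end{equation}
for every $a\in(0,1)$ and $j=0,1,2,\dots$ In particular,
\begin{equation}\label{L2n}
  \|\partial_tu\|_{L^{2n}(B_2\times(a,1))}\le\frac{c(n,M)}a.
\end{equation}
\end{proposition}

\begin{proof}
We work in $B_3\times(a/2,1)$, and integrals without a domain are taken over this set or over its factors. By Lemma \ref{lem:L2}, $u(x,\cdot)$ is absolutely continuous on $[a/2,1]$ for a.e.\ $x\in B_3$. Fix $L\ge0$ and define
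\[
  U(x,t)=u(x,t)-Lt,\qquad V(x,t)=\max_{t\le s\le1}U(x,s),\qquad d=V-U.
\]
Then $0\le d\le2M$ and $d(\cdot,1)=0$. As a function of time, $V$ is absolutely continuous, nonincreasing, and locally constant where $d>0$. Therefore
\begin{equation}\label{dt}
  \partial_td=(L-\partial_tu)\chi_{\{d>0\}}\quad\text{and}\quad(\partial_tu-L)_+\le|\partial_td|\qquad\text{a.e.}
\end{equation}

Let $\eta$ be a cutoff in $B_3$, and let $\zeta$ be a nondecreasing Lipschitz function which vanishes for $t\le a/2$. We claim that
\begin{equation}\label{key}
  \iint\big(\eta\,\partial_tu+z\cdot\nabla\eta\big)\,\partial_t(\zeta d)\dx\dt\ge0.
\end{equation}
Write $\Phi=\Phi_\eta$ and $\xi=-\div(\eta z)=-\eta\,\partial_tu-z\cdot\nabla\eta$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(B_3)$. By \eqref{calib} and \eqref{slice}, for a.e.\ $t$ we have
\begin{equation}\label{subgrad}
  \Phi(U(t))-\Phi(w)\le\langle\xi(t),U(t)-w\rangle\qquad\text{for all }w\in\BV(B_3)\cap L^2(B_3).
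\end{equation}
For small $h>0$, let $V_h(t)$ be the pointwise maximum of the functions $U(t+ih)$ over the integers $i\ge0$ with $t+ih\le1$. For $t<1-h$ we have $V_h(t)=\max(U(t),V_h(t+h))$. Using first \eqref{submodular} and then \eqref{subgrad} with $w=\min(U(t),V_h(t+h))$, we get
\[
  \Phi(V_h(t))-\Phi(V_h(t+h))\le\langle\xi(t),V_h(t)-V_h(t+h)\rangle.
\]
Also by \eqref{subgrad},
\[
  \Phi(U(t+h))-\Phi(U(t))\le\langle\xi(t+h),U(t+h)-U(t)\rangle.
\]
Let $\Delta_h$ denote the forward difference quotient in time, and let $e(t)=\Phi(U(t))-\Phi(V_h(t))$. The function $e$ is integrable and vanishes for $t>1-h$. Adding the last two inequalities gives
\[
  \Delta_he(t)\le\langle\xi(t+h),\Delta_hU(t)\rangle-\langle\xi(t),\Delta_hV_h(t)\rangle.
\]
We multiply by $\zeta$, integrate over $(a/2,1-h)$ and sum by parts. Since $\zeta$ is nondecreasing, and $-e\ge\langle\xi,V_h-U\rangle$ by \eqref{subgrad}, we arrive at
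\[
  \int\frac{\zeta(t)-\zeta(t-h)}{h}\,\langle\xi,V_h-U\rangle\dt
  \le\int_{a/2}^{1-h}\zeta\,\Big(\langle\xi(\cdot+h),\Delta_hU\rangle-\langle\xi,\Delta_hV_h\rangle\Big)\dt.
\]
As $h\to0$, we have $V_h\to V$ boundedly and a.e. Moreover $|\Delta_hV_h|\le|\Delta_hU|$, so that $\Delta_hV_h\rightharpoonup\partial_tV$ weakly in $L^2$. The functions $\Delta_hU$ and $\xi(\cdot+h)$ converge strongly in $L^2$. In the limit we obtain $\int\zeta'\langle\xi,d\rangle\dt\le-\int\zeta\langle\xi,\partial_td\rangle\dt$, which is \eqref{key}.

The function $\partial_t(\zeta d)$ vanishes a.e.\ where $d=0$. By \eqref{dt}, we may therefore replace $\partial_tu$ by $L-\partial_td$ in \eqref{key}. The term containing $L$ integrates to zero, and we are left with
\[
  \iint\eta\zeta\,|\partial_td|^2\dx\dt\le\iint\Big(\big(\eta\zeta'd+|\nabla\eta|\zeta\big)|\partial_td|+|\nabla\eta|\zeta'd\Big)\dx\dt.
\]
Let $\psi\le1$ be a cutoff in $B_3$ with $\psi=1$ on $B_2$ and $|\nabla\psi|\le2$. Let $\theta(t)=\min(1,(2t/a-1)_+)$, $\varphi=\psi\theta$ and $A=(4M+2)/a$. We choose $\eta=\psi^q$ and $\zeta=\theta^q$ with $q\ge2$. Then
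\[
  \eta\zeta'd+|\nabla\eta|\zeta\le Aq\varphi^{q-1}\quad\text{and}\quad|\nabla\eta|\zeta'd\le A^2q^2\varphi^{q-2},
\]
with the convention $\varphi^0=1$. Young's inequality and \eqref{dt} give
\begin{equation}\label{cacc}
  I_q(L):=\iint\varphi^q(\partial_tu-L)_+^2\dx\dt\le3A^2q^2\iint_{\{d>0\}}\varphi^{q-2}\dx\dt.
\end{equation}

It remains to estimate the right-hand side. Since $\theta^{q-2}$ is nondecreasing, $d\ge0$ and $d(\cdot,1)=0$, we have $\int\theta^{q-2}\partial_td\dt\le0$. By \eqref{dt} this means that $\varphi^{q-2}(\partial_tu-L)$ has a nonnegative integral over $\{d>0\}$. Hence, for $\sigma>0$,
\[
  \sigma\iint_{\{d>0\}}\varphi^{q-2}\dx\dt\le\iint\varphi^{q-2}(\partial_tu-L+\sigma)_+\dx\dt\le\frac1{4\sigma}I_{q-2}(L-2\sigma).
\]
With $\sigma=2Aq$, \eqref{cacc} becomes $I_q(L)\le\frac14I_{q-2}(L-4Aq)$. Iterating this for $q=2,4,\dots,2j$ and using Lemma \ref{lem:L2}, we conclude that
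\[
  I_{2j}\big(4Aj(j+1)\big)\le4^{-j}I_0(0)\le\frac ca\,4^{-j}.
\]
The same estimate holds for $-u$, and \eqref{tail} follows. By Chebyshev's inequality, the subset of $B_2\times(a,1)$ on which $a|\partial_tu|>2cj^2$ has measure at most a constant times $4^{-j}$, for $j\ge1$. This gives \eqref{L2n}.
\end{proof}

\section{Thin gaps between calibrated sets}\label{sec:gaps}

From now on, $2\le n\le7$. We consider two sets $F_1$ and $F_2$, calibrated by $z_1$ and $z_2$, and the gap
\[
  E=F_1\setminus F_2.
\]
The integral of $|z_1-z_2|$ over $E$ is trivially at most $2|E|$. The aim of this section is to improve this by a power of $|E|$. We first show that a small gap lies between two graphs.

\begin{lemma}\label{lem:graphs}
There is $\eps=\eps(n)\in(0,\frac1{10})$ with the following property. Suppose that $z_k$ calibrates $F_k$ in $B_{1/\eps}$ and $\|\div z_k\|_{L^{2n}(B_{1/\eps})}\le\eps$ for $k=1,2$, and that
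\[
  |E\cap B_1|>0\quad\text{and}\quad|E\cap B_{10}|\le\eps.
\]
Then, after a rotation, $F_k$ agrees a.e.\ in $B_4'\times(-4,4)$ with $\{x_n<Y_k(x')\}$, where
\[
  |Y_k|\le2,\qquad|\nabla Y_k|\le\tfrac12,\qquad[\nabla Y_k]_{C^{0,1/4}(B_4')}\le c(n),\qquad k=1,2.
\]
\end{lemma}

\begin{proof}
Suppose not, and take counterexamples $F_{1,i}$, $F_{2,i}$ with $\eps_i\to0$. By Lemma \ref{lem:calib}(ii), Theorem \ref{thm:GMT} applies to both sequences. Let $H_1$ and $H_2$ be their limits along a subsequence. Then $H_1\cap B_{10}\subset H_2$ up to a null set.

Choose points $x_i\in B_1$ at which $F_{1,i}\setminus F_{2,i}$ has density one, and assume that $x_i\to x$. By Theorem \ref{thm:GMT}(i), $x$ lies in the closure of $H_1$ and in the closure of the complement of $H_2$. Together with the inclusion, this shows that $x\in\partial H_1\cap\partial H_2$. So both limits are half-spaces, and by the inclusion they coincide. Since $|x|\le1$, Theorem \ref{thm:GMT}(ii) gives the conclusion for large $i$, which is a contradiction.
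\end{proof}

A calibration agrees with the normal on the boundary of its set only in a weak sense, and it need not be continuous up to the boundary; see \cite{CGN} for a study of this question. We avoid pointwise information by testing the calibration of each set with the height above the boundary of the other one.

\begin{proposition}\label{prop:gap}
Let $0<\rho<R\le2$ and $\beta=\frac1{10n}$. Suppose that $z_k$ calibrates $F_k$ in $B_R$ and $\|\div z_k\|_{L^{2n}(B_R)}\le\Lambda$ for $k=1,2$. Then
\[
  \int_{E\cap B_\rho}|z_1-z_2|\dx\le c(n)\,\frac{1+\Lambda^{1/5}}{R-\rho}\,|E\cap B_R|^{1+\beta}.
\]
\end{proposition}

\begin{proof}
Let $\eps$ be as in Lemma \ref{lem:graphs}. We first work at unit scale, that is, we assume that $z_k$ calibrates $F_k$ in $B_{1/\eps}$ with $\|\div z_k\|_{L^{2n}(B_{1/\eps})}\le\eps$. We claim that
\begin{equation}\label{unit}
  \int_{E\cap B_1}|z_1-z_2|\dx\le c\,m^{1+\beta},\qquad m=|E\cap B_{10}|.
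\end{equation}
This is trivial if $m>\eps$ or $|E\cap B_1|=0$. Otherwise Lemma \ref{lem:graphs} applies. Let $E'=E\cap(B_4'\times(-4,4))$, so that $|E'|\le m$, and set
\[
  G=Y_1-Y_2,\qquad\gamma=\sup_{B_3'}G_+\in(0,4].
\]
The function $G$ is $1$-Lipschitz and $\int_{B_4'}G_+\,dx'=|E'|$. Hence
\begin{equation}\label{gamma}
  \gamma\le c\,m^{1/n}.
\end{equation}
Let $x'\in B_2'$ with $G(x')\ge0$. Moving from $x'$ by a distance $\ell\le1$ in the direction of $\nabla G(x')$, we see that $\gamma\ge\ell|\nabla G(x')|-c\ell^{5/4}$. The choice $\ell=(\gamma/4)^{4/5}$ gives
\begin{equation}\label{tilt}
  |\nabla G|\le c\gamma^{1/5}\le c\,m^{\frac1{5n}}\qquad\text{on }B_2'\cap\{G\ge0\}.
\end{equation}

Let $W_k=\sqrt{1+|\nabla Y_k|^2}$, and let $\nu_k=(\nabla Y_k,-1)/W_k$ be the inner unit normal of $F_k$, extended to be independent of $x_n$. Let $\chi\le1$ be a cutoff in $B_2'$ with $\chi=1$ on $B_1'$. We use the equality in \eqref{calib} for $F_1$ and $z_1$ with
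\[
  \eta(x)=\chi(x')\,\big(x_n-Y_2(x')\big)_+,
\]
multiplied by a cutoff in $(-4,4)$ in the variable $x_n$ which equals one on $[-2,2]$. Inside $F_1$ this function vanishes outside $E'$, and in $E'$ we have $\nabla\eta=-\chi W_2\nu_2+(x_n-Y_2)\nabla\chi$. Moreover,
\[
  \Phi_\eta(F_1)=\int_{B_2'}\chi\,G_+W_1\,dx'=\int_{E'}\chi W_1\dx.
\]
The equality therefore reads
\[
  \int_{E'}\chi W_2\,z_1\cdot\nu_2\dx=\int_{E'}\chi W_1\dx+\int_{E'}(x_n-Y_2)\big(z_1\cdot\nabla\chi+\chi\div z_1\big)\dx.
\]
We have $|W_1-W_2|\le|\nabla G|$, $W_2\ge1$ and $|z_1-\nu_2|^2\le2(1-z_1\cdot\nu_2)$. Thus \eqref{gamma}, \eqref{tilt} and H\"older's inequality give
\[
  \frac12\int_{E'}\chi|z_1-\nu_2|^2\dx\le\int_{E'}\chi|\nabla G|\dx+c\gamma\big(m+m^{1-\frac1{2n}}\big)\le c\,m^{1+\frac1{5n}}.
\]
The same argument applies to the complement of $F_2$, which is calibrated by $-z_2$, with $\eta=\chi\,(Y_1-x_n)_+$. It gives the same bound for $|z_2-\nu_1|$. Finally, $|\nu_1-\nu_2|\le c|\nabla G|$. Altogether,
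\[
  \int_{E\cap B_1}|z_1-z_2|^2\dx\le c\,m^{1+\frac1{5n}},
\]
and \eqref{unit} follows from the Cauchy--Schwarz inequality.

For the general case, let $r=\eps^2\min(R-\rho,\Lambda^{-2})$. For $y\in B_\rho$ we have $B_{r/\eps}(y)\subset B_R$. The rescaled fields $x\mapsto z_k(y+rx)$ have divergence of $L^{2n}$ norm at most $r^{1/2}\Lambda\le\eps$ in $B_{1/\eps}$. So \eqref{unit} gives
\[
  \int_{E\cap B_r(y)}|z_1-z_2|\dx\le c\,r^{-n\beta}\,|E\cap B_{10r}(y)|^{1+\beta}.
\]
We cover $B_\rho$ by such balls so that the enlarged balls have bounded overlap, and sum. Since $r^{-n\beta}=r^{-1/10}\le c(1+\Lambda^{1/5})/(R-\rho)$, the proposition follows.
\end{proof}

\section{Local comparison principle}\label{sec:comparison}

We can now compare two solutions without any information on the lateral boundary. The solutions are only required to exist for positive times, so the result applies up to the initial time of a Cauchy--Dirichlet problem.

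\begin{theorem}\label{thm:comparison}
Let $2\le n\le7$ and $\alpha=\frac1{10n+2}$. Let $u_1,u_2$ be local weak solutions in $Q$ with $|u_1|,|u_2|\le M$, and let $k\in\R$ be such that
\begin{equation}\label{initial}
  \liminf_{t\to0}\int_{B_2}\big(u_1(t)-u_2(t)-k\big)_+\dx=0.
\end{equation}
Then there is $c=c(n,M)$ such that, for every $t\in(0,1)$,
\[
  \esssup_{B_1}\big(u_1(t)-u_2(t)\big)\le k+c\left(\int_0^1\!\!\int_{B_2}(u_1-u_2-k)_+\dx\,d\tau\right)^\alpha.
\]
\end{theorem}

\begin{proof}
Let $z_1,z_2$ be the vector fields of $u_1,u_2$, and let
\[
  \Lambda(t)=\|\partial_tu_1(t)\|_{L^{2n}(B_2)}+\|\partial_tu_2(t)\|_{L^{2n}(B_2)}.
\]
By \eqref{L2n} and H\"older's inequality, $\int_a^{2a}\Lambda^{1/5}\dt\le c\,a^{1-\frac1{10n}-\frac15}\le c\,a^{1/2}$ for $0<a\le\frac12$. Summing over dyadic values of $a$, we obtain
\begin{equation}\label{Lambda}
  \int_0^1\big(1+\Lambda(t)^{1/5}\big)\dt\le c.
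\end{equation}

Let $l\ge k$ and $w=(u_1-u_2-l)_+$. For a fixed $t$, consider the gaps
\[
  E_s=\{u_1(t)>s+l\}\setminus\{u_2(t)>s\},\qquad s\in\R.
\]
They satisfy
\begin{equation}\label{layer}
  w(t)=\int_\R\chi_{E_s}\ds\quad\text{and}\quad E_s\subset\{w(t)>0\}.
\end{equation}
By \eqref{slice} and Lemma \ref{lem:calib}(i), for a.e.\ $t$ and a.e.\ $s$ the two sets defining $E_s$ are calibrated by $z_1(t)$ and $z_2(t)$. For a cutoff $\eta$ in $B_2$, Lemma \ref{lem:calib}(iii) therefore gives
\begin{equation}\label{energy}
  \frac d{dt}\frac12\int\eta w^2\dx=\int_\R\int_{E_s}\eta\div(z_1-z_2)\dx\ds\le\int_\R\int_{E_s}|z_1-z_2|\,|\nabla\eta|\dx\ds
\end{equation}
for a.e.\ $t$. The function $t\mapsto\int\eta w^2\dx$ is locally absolutely continuous in $(0,1)$. By \eqref{initial} and the boundedness of $w$, it tends to zero along a sequence $t\to0$.

Denote by $J$ the double integral in the statement. We may assume that $J>0$, for otherwise the claim follows from the continuity in time. For $\kappa>0$ to be chosen and $j\ge0$, let
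\[
  k_j=k+(1-2^{-j})\kappa,\qquad\rho_j=1+2^{-j-1},\qquad w_j=(u_1-u_2-k_j)_+,
\]
and
\[
  X_j=\sup_{0<t<1}\int_{B_{\rho_j}}w_j(t)^2\dx.
\]
Using only $|z_1-z_2|\le2$ in \eqref{energy}, together with \eqref{layer}, we find that
\begin{equation}\label{X0}
  X_0\le cJ.
\end{equation}

Next we take $l=k_{j+1}$. Let $\rho=\frac12(\rho_j+\rho_{j+1})$, and let $\eta$ be a cutoff in $B_\rho$ with $\eta=1$ on $B_{\rho_{j+1}}$ and $|\nabla\eta|\le c2^j$. We apply Proposition \ref{prop:gap} to each $E_s$ with $R=\rho_j$. By \eqref{layer}, the right-hand side of \eqref{energy} is at most
\begin{align*}
  &c4^j\big(1+\Lambda(t)^{1/5}\big)\int_\R|E_s\cap B_{\rho_j}|^{1+\beta}\ds\\
  &\qquad\le c4^j\big(1+\Lambda(t)^{1/5}\big)\,\big|\{w_{j+1}(t)>0\}\cap B_{\rho_j}\big|^\beta\int_{B_{\rho_j}}w_{j+1}(t)\dx.
\end{align*}
Where $w_{j+1}>0$ we have $w_j>2^{-j-1}\kappa$. Hence
\[
  \big|\{w_{j+1}(t)>0\}\cap B_{\rho_j}\big|\le\frac{4^{j+1}}{\kappa^2}X_j\quad\text{and}\quad\int_{B_{\rho_j}}w_{j+1}(t)\dx\le\frac{2^{j+1}}\kappa X_j.
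\]
Integrating in time and using \eqref{Lambda}, we arrive at
\[
  X_{j+1}\le c\,16^j\kappa^{-1-2\beta}X_j^{1+\beta}.
\]
By induction, this implies $X_j\le16^{-j/\beta}X_0$ for all $j$, provided that $c\,\kappa^{-1-2\beta}X_0^\beta\le16^{-1/\beta}$. Since $\beta/(1+2\beta)=\alpha$, by \eqref{X0} this condition holds for $\kappa=c(n,M)J^\alpha$. With this choice $X_j\to0$. Thus $u_1(t)-u_2(t)\le k+\kappa$ a.e.\ in $B_1$ for every $t$.
\end{proof}

\section{Continuity of solutions}\label{sec:continuity}

\subsection{Continuity in time}
We come to our main result. Recall that, by \cite[Section 7]{Ele}, local boundedness already follows from $u\in L^r_{\loc}(\Omega_T)$ for some $r>n$.

\begin{theorem}\label{thm:time}
Let $2\le n\le7$ and let $u$ be a local weak solution in $Q$ with $|u|\le M$. Then there is $c=c(n,M)$ such that
\[
  \|u(t)-u(s)\|_{L^\infty(B_1)}\le c\,(t-s)\log^2\frac1{t-s}
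\]
whenever $\frac34\le s<t<1$.
\end{theorem}

\begin{proof}
Let $h=t-s\le\frac14$ and $\lambda=(2s-1)/(2t-1)\in[\frac12,1)$. Then $1-\lambda\le4h$ and $\lambda^{-1}-1\le4h$. By \eqref{scaling}, the functions
\[
  u_1(x,\sigma)=2u\Big(x,\frac{1+\sigma}2\Big)\quad\text{and}\quad u_2(x,\sigma)=\frac2\lambda\,u\Big(x,\frac{1+\lambda\sigma}2\Big)
\]
are local weak solutions in $Q$, bounded by $4M$. Their time arguments lie in $(\frac12,1)$ and differ by at most $2h$. Hence, for every $L\ge0$,
\[
  |u_1-u_2|(x,\sigma)\le8Mh+4Lh+2\int_{1/2}^1\big(|\partial_tu(x,\tau)|-L\big)_+\,d\tau.
\]
Let $j$ be a positive integer. We choose $L=2cj^2$, with the constant $c$ of \eqref{tail}, and set $k=8Mh+4Lh$. Proposition \ref{prop:tail} with $a=\frac12$ and the Cauchy--Schwarz inequality give
\[
  \int_0^1\!\!\int_{B_2}\big(|u_1-u_2|-k\big)_+\dx\,d\sigma\le c\,2^{-j}.
\]
As $\sigma\to0$, the difference $u_1-u_2$ converges in $L^2(B_2)$ to $2(1-\lambda^{-1})u(\frac12)$, which is bounded by $8Mh\le k$. So Theorem \ref{thm:comparison} applies to $u_1-u_2$ and to $u_2-u_1$, and it yields
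\[
  \|u_1(\sigma)-u_2(\sigma)\|_{L^\infty(B_1)}\le k+c\,2^{-\alpha j}\qquad\text{for all }\sigma\in(0,1).
\]
At $\sigma=2t-1$ we have $u_1=2u(t)$ and $u_2=2\lambda^{-1}u(s)$. Therefore
\[
  \|u(t)-u(s)\|_{L^\infty(B_1)}\le c\,\big(hj^2+2^{-\alpha j}\big).
\]
The choice $j=\lceil\alpha^{-1}\log_2(1/h)\rceil$ completes the proof.
\end{proof}

By \eqref{scaling} and a covering argument, \eqref{main} follows for every locally bounded local weak solution in $\Omega_T$.

\subsection{The set of discontinuities}
For a locally bounded local weak solution and every $(x,t)\in\Omega_T$, let
\[
  u^*(x,t)=\lim_{r\to0}\esssup_{B_r(x)}u(t)\quad\text{and}\quad u_*(x,t)=\lim_{r\to0}\essinf_{B_r(x)}u(t).
\]
The difference $u^*(x,t)-u_*(x,t)$ is the oscillation of $u(t)$ at $x$.

\begin{theorem}\label{thm:osc}
Let $2\le n\le7$ and let $u$ be a locally bounded local weak solution in $\Omega_T$.
\begin{enumerate}[(i)]
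\item The functions $u^*$ and $u_*$ are continuous in $t$, locally uniformly in $\Omega_T$, with the modulus in \eqref{main}. They equal the essential upper and lower limits of $u$ in space and time. In particular, $u$ is essentially continuous at $(x,t)$ if and only if $u^*(x,t)=u_*(x,t)$.
\item For every $x\in\Omega$, the function $t\mapsto u^*(x,t)-u_*(x,t)$ is nonincreasing.
\item Suppose that $u$ is bounded near $(x,0)$, and that $u(t_i)\to u_0$ in $L^1_{\loc}(\Omega)$ along a sequence $t_i\to0$. Then
\[
  u^*(x,t)-u_*(x,t)\le\lim_{r\to0}\essosc_{B_r(x)}u_0\qquad\text{for all }t\in(0,T).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{main}, the essential supremum and infimum of $u(t)$ over $B_r(x)$ have the stated modulus of continuity in $t$, with a constant that is locally uniform in $x$ and independent of small $r$. This gives (i).

Part (ii) follows from (iii) by a translation in time. To prove (iii), consider first a solution $v$ in $B_5\times(0,1)$ with $|v|\le M$ and $v(t_i)\to v_0$ in $L^1(B_4)$. Let $|y|\le1$. By Lemma \ref{lem:L2},
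\[
  \int_0^1\!\!\int_{B_2}|v(x+y,t)-v(x,t)|\dx\dt\le|y|\int_0^1\|Dv(t)\|(B_3)\dt\le c|y|.
\]
We apply Theorem \ref{thm:comparison} to $v(\cdot+y,\cdot)$ and $v$, in both orders, and obtain
\begin{equation}\label{modulus}
  \|v(\cdot+y,t)-v(\cdot,t)\|_{L^\infty(B_1)}\le\|v_0(\cdot+y)-v_0\|_{L^\infty(B_2)}+c(n,M)|y|^\alpha
\end{equation}
for all $t\in(0,1)$. By Fubini's theorem, it follows that
\[
  \essosc_{B_\delta}v(t)\le\essosc_{B_3}v_0+c\,(2\delta)^\alpha\qquad\text{for }0<\delta\le\tfrac12.
\]
Now let $t<\tau<T$. For small $r$, the solution $u$ is bounded in $B_{5r}(x)\times(0,\tau)$. We rescale this cylinder by \eqref{scaling} and let $\delta\to0$. This gives
\[
  u^*(x,t)-u_*(x,t)\le\essosc_{B_{3r}(x)}u_0,
\]
and it remains to let $r\to0$.
\end{proof}

Thus the set of discontinuities of a solution is a union of segments parallel to the time axis, each of which extends back to the initial time. In particular, a bounded solution of the Cauchy--Dirichlet problem with continuous initial values is continuous in $\Omega_T$, for arbitrary boundary data. By \eqref{main} and \eqref{modulus}, it is locally H\"older continuous if the initial values are.

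\subsection{Other integrands of linear growth}
We close with two examples for equations $\partial_tu-\div(D_\xi f(Du))=0$ in the class considered in \cite{Ele}. They show that results of the above kind cannot follow from convexity and linear growth alone.

\begin{remark}\label{rem:l1}
Let $f(\xi)=|\xi_1|+|\xi_2|$ and $\Omega=(-1,1)^2$. For $|\delta|<1$, set
\[
  u_\delta(x,t)=t\,\chi_{\{x_2>\delta\}},\qquad z_\delta(x)=\big(x_1\chi_{\{x_2>\delta\}},\,1\big).
\]
Then $\div z_\delta=\partial_tu_\delta$, both components of $z_\delta$ lie in $[-1,1]$, and $(z_\delta,Du_\delta)=f(Du_\delta)$. So each $u_\delta$ is a local weak solution. It has zero initial values and a jump at every positive time, in contrast to Theorem \ref{thm:osc}. As $\delta\to0$, these solutions converge in $L^1$ but not locally uniformly, in contrast to Theorem \ref{thm:comparison}.
\end{remark}

\begin{remark}\label{rem:log}
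Let $f(\xi)=1+|\xi_1|+F(\xi_2)$, where $F(s)=s^2/2$ for $|s|\le1$ and $F(s)=|s|-\frac12$ otherwise. In $(-1,1)^2\times(-1,1)$ consider
\[
  u(x,t)=\delta\,(x_2^2+2t)\log(x_2^4+t^2).
\]
The polynomial $x_2^2+2t$ solves the heat equation. Therefore $g=\partial_tu-\partial_2^2u$ is invariant under the dilations $(x_2,t)\mapsto(rx_2,r^2t)$ and smooth away from $x_2=t=0$, and so it is bounded. For small $\delta>0$ we have $|g|\le1$ and $|\partial_2u|\le1$. Since $\partial_1u=0$, the field $z=(x_1g,\partial_2u)$ satisfies $z\in\partial f(\nabla u)$ and $\div z=\partial_tu$. Hence $u$ is a bounded continuous local weak solution. On the line $x_2=0$ it equals $4\delta t\log|t|$, so it is not locally Lipschitz continuous in time.
\end{remark}

\end{document}
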